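\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title[Dimension of wedding cake surfaces]{An elementary proof of the dimension formula for wedding cake surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\'ar\'any and Verma proved that the Hausdorff dimension of Massopust's fractal interpolation surface equals its affinity dimension for almost every vector of scaling parameters in a region depending on the data. We give a short self-contained proof, which works for all scaling parameters in $(1/N,1)$, where $N$ is the order of the triangulation, and for all non-zero data. It also covers their theorems on the Geronimo--Hardin surface. The main step is a first-order Taylor expansion comparing two nearby projections. We need no transversality, no exponential separation, no inverse theorem for entropy and no estimate for the dimension of the Furstenberg measure.
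\end{abstract}
\maketitle

\section{Introduction and Statements}

\subsection{Historical background}
A finite family of contractions $W_1,\dots,W_m$ of $\R^d$ is called an \emph{iterated function system} (IFS). By Hutchinson \cite{Hut}, exactly one non-empty compact set, the \emph{attractor}, is the union of its images under these maps. For affine maps, Falconer \cite{Fal88} bounded the dimension of the attractor from above by the affinity dimension. Under separation and irreducibility assumptions, equality was proved by B\'ar\'any, Hochman and Rapaport \cite{BHR} for $d=2$, by Rapaport \cite{Rap24} for $d=3$, and by Li, Pan and Zhang \cite{LPZ} for every $d$.

Barnsley \cite{Bar} used affine IFSs to interpolate data on an interval, and B\'ar\'any, Rams and Simon \cite{BRS} found the Hausdorff dimension of the resulting graphs. Massopust \cite{Mas} and Geronimo and Hardin \cite{GH} constructed the analogous \emph{fractal interpolation surfaces} over a triangle, also called wedding cake surfaces, and computed their box dimension. These systems preserve the vertical direction and have a repeated Lyapunov exponent, so the theorems of \cite{Rap24,LPZ} do not apply to them.

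The Hausdorff dimension of these surfaces was first determined by B\'ar\'any and Verma \cite{BV}. They use a criterion of Rapaport \cite{Rap18} and Feng \cite{Feng}, which requires the Furstenberg measure to have large dimension. For their main theorem, they verify it by proving a form of exponential separation for typical parameters and applying the dimension theory of overlapping self-similar measures. They also observe that the criterion can fail. Ma{\l}ysz \cite{Mal1,Mal2} recently removed the exceptional parameters when all maps have the same scaling factor, and also treated factors which are Lipschitz functions of one coordinate. His proof goes through random horizontal sections and Hochman's inverse theorem \cite{Hoc}.

In this paper we prove the main theorem of \cite{BV} using only textbook measure theory and Birkhoff's ergodic theorem. The task is to show that typical projections of a natural measure on the surface have dimension one. This reduction is due to Ledrappier and Young \cite{LY,Led}; see \cite{FH,BK,Feng} for IFSs. Lemmas~\ref{lem:LY} and~\ref{lem:gamma} reproduce the small part of their argument that we need. We then use the measures on the fibres of a projection to compare two nearby typical directions. That strategy appears in the work of Wu \cite{Wu}, of Li, Pan, Tong and Xu \cite{LPTX} and of Li, Pan and Zhang \cite{LPZ}. The last paper also couples the two directions, and concludes with Wu's entropy increase theorem. A related link between singular projections and trivial fibres, for Lebesgue typical directions, is due to Tasso \cite{Tas}.

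Our contribution is Lemma~\ref{lem:flat}, which takes the place of the entropy growth theorems. If a function has mean zero on the fibres in one direction, then it nearly has mean zero on the fibres in a nearby typical direction. For a suitable function, the first-order difference between the two directions is the covariance of the fibre times the derivative of the projected measure. The covariance is invertible, so the projected measure is flat at small scales.

\subsection{Massopust's surfaces}\label{sec:mas}
Let $\Delta$ be the triangle with vertices $(0,0)$, $(1,0)$ and $(\frac12,\frac{\sqrt3}{2})$, and let $N\geq3$. Cut $\Delta$ into equilateral triangles $\Delta_1,\dots,\Delta_{N^2}$ of side $1/N$. Prescribe a real value at each vertex of this triangulation, with the value $0$ at the vertices on $\partial\Delta$. Let $\ell\colon\Delta\to\R$ be the function which takes these values and is affine on every $\Delta_i$. For each $i$, choose a similarity $U_i$ of $\Delta$ onto $\Delta_i$ and a scaling parameter $s_i\in(0,1)$.

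There is a unique continuous $f\colon\Delta\to\R$, vanishing on $\partial\Delta$, such that
\begin{equation}\label{eq:f}
f(U_ix)=\ell(U_ix)+s_if(x)\qquad(x\in\Delta,\ 1\leq i\leq N^2).
\end{equation}
Indeed, the right-hand side defines a contraction on the space of continuous functions vanishing on $\partial\Delta$. The graph $G(f)$ is Massopust's surface. It is the attractor of the affine maps $W_i(x,z)=(U_ix,\ell(U_ix)+s_iz)$.

\begin{theorem}\label{thm:mas}
Suppose that the prescribed values are not all zero. Then for every $(s_1,\dots,s_{N^2})\in(\frac1N,1)^{N^2}$,
\[
\dim_HG(f)=\dim_BG(f)=1+\frac{\log\big(\sum_{i=1}^{N^2}s_i\big)}{\log N}.
\]
\end{theorem}

In \cite[Theorem~1.1]{BV}, this formula is obtained for Lebesgue almost every parameter in a sub-box of $(\frac1N,1)^{N^2}$ determined by the data. There the $U_i$ are chosen by a specific rule, and the values at horizontally adjacent vertices must differ unless both vertices lie on $\partial\Delta$. Theorem~\ref{thm:mas} therefore contains that result. It also contains \cite[Theorem~1.3]{BV}, which concerns $N=3$.

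\subsection{Geronimo--Hardin surfaces}\label{sec:gh}
Now take $N=2$ and $s_1=\dots=s_4=s$. Prescribe the value $0$ at the vertices of $\Delta$ and a value $a\neq0$ at the midpoints of its sides, and define $\ell$ as before. Give the vertices of $\Delta$ three different colours, give each midpoint the colour of the opposite vertex, and let $U_i\colon\Delta\to\Delta_i$ be the similarity which preserves colours. The inverses $U_i^{-1}$ fit together into a continuous map $T\colon\Delta\to\Delta$, and $f=\sum_{n\geq0}s^n\,\ell\circ T^n$ is the continuous solution of \eqref{eq:f}.

\begin{theorem}\label{thm:gh}
For every $s\in(\frac12,1)$, the Geronimo--Hardin surface satisfies
\[
\dim_HG(f)=\dim_BG(f)=3+\frac{\log s}{\log 2}.
\]
\end{theorem}

This contains \cite[Theorems~1.4 and~1.5]{BV}. For the whole range of $s$ it was first proved by Ma{\l}ysz \cite{Mal1}.

\section{Preliminaries}

We treat both constructions together. From now on $N\geq2$, every $s_i$ lies in $(\frac1N,1)$, and $f$ is a continuous solution of \eqref{eq:f}. Put
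\[
S=\sum_is_i,\qquad p_i=\frac{s_i}{S},\qquad \chi=-\sum_ip_i\log s_i>0 .
\]
There are $N^2$ indices, so $S>N$.

\subsection{Measures and dimension}
We write $B(y,r)=(y-r,y+r)$, and $|A|$ for the diameter of a set $A$. Besides conditional probabilities and Birkhoff's theorem, we use two standard facts.

\emph{Differentiation of measures} \cite[Chapter~2]{Mat}. If $\eta'\leq\eta$ are finite Borel measures on $\R$, then $\eta'(B(y,r))/\eta(B(y,r))\to\frac{d\eta'}{d\eta}(y)$ as $r\to0$, for $\eta$-almost every $y$.

\emph{The mass distribution principle} \cite[Chapter~4]{FalBook}. If a set $G$ carries a non-zero finite Borel measure $m$ with $m(A)\leq C|A|^t$ for all Borel sets $A$ of small diameter, then $\dim_HG\geq t$.

\subsection{Symbolic space}
For a word $w=w_1\dots w_n$ in the letters $1,\dots,N^2$, let $U_w=U_{w_1}\circ\dots\circ U_{w_n}$, $s_w=s_{w_1}\cdots s_{w_n}$ and $p_w=s_wS^{-n}$. The \emph{level $n$ triangles} $\Delta_w=U_w(\Delta)$ have side $N^{-n}$ and tile $\Delta$. By comparing areas, a set of diameter at most $N^{-n}$ meets $O(1)$ of them, and a line meets $O(N^n)$ of them.

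Let $\Sigma=\{1,\dots,N^2\}^{\Z}$, with the left shift $\sigma$ and the Bernoulli measure $\PP$ of weights $p_i$. We write $\E$ for the expectation, $\omega|n=\omega_1\dots\omega_n$, and $[w]=\{\omega:\omega|n=w\}$. Let $\mu$ be the law of the random point
\[
X(\omega)=\lim_{n\to\infty}U_{\omega|n}(0)\in\Delta .
\]

\subsection{Affinity dimension and Furstenberg measure}
The affinity dimension of the system is $t_0=1+\log S/\log N$. Write $U_ix=\frac1NO_ix+b_i$ with $O_i$ orthogonal, and $\ell(U_ix)=\langle a_i,x\rangle+c_i$. For $\theta\in\R^2$ let
\[
f_\theta(x)=f(x)-\langle\theta,x\rangle .
\]
This is the projection of $(x,f(x))$ to the vertical axis along the plane of slope $\theta$. Equation \eqref{eq:f} becomes
\begin{equation}\label{eq:cocycle}
f_\theta\circ U_i=s_if_{h_i(\theta)}+\text{const},\qquad\text{where}\quad h_i(\theta)=\frac{1}{Ns_i}O_i^T\theta-\frac{a_i}{s_i}.
\end{equation}
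The similarities $h_i$, whose ratios lie in $(\frac1N,1)$, form the \emph{Furstenberg IFS} of \cite{BRS,BV}. Both of our theorems will follow from the next one.

\begin{theorem}\label{thm:gen}
If the maps $h_i$ have no common fixed point, then $\dim_HG(f)=\dim_BG(f)=t_0$.
\end{theorem}

We assume this hypothesis until Theorem~\ref{thm:gen} is proved. Define
\[
\Theta(\omega)=\lim_{n\to\infty}h_{\omega_0}\circ h_{\omega_{-1}}\circ\dots\circ h_{\omega_{-n}}(0).
\]
The slope $\Theta$ is independent of $(\omega_k)_{k\geq1}$, and hence of $X$. Moreover,
\begin{equation}\label{eq:shift}
X(\omega)=U_{\omega_1}(X(\sigma\omega)),\qquad\Theta(\sigma\omega)=h_{\omega_1}(\Theta(\omega)).
\end{equation}
The law $\nu$ of $\Theta$ is the \emph{Furstenberg measure}. It satisfies $\nu=\sum_ip_i(h_i)_*\nu$, so by our hypothesis it is not a point mass. We fix $L=2\|f\|_\infty+\max|\Theta|+2$, so that the oscillation of $f_\theta$ on $\Delta$ is less than $L$ for every $\theta\in\operatorname{supp}\nu$.

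The following lemma is the only place where the hypothesis is used.

\begin{lemma}\label{lem:pair}
There is $c>0$ such that for every small $\delta>0$ there is a pair of random vectors $\theta,\theta'$, each with law $\nu$, satisfying
\[
|\theta-\theta'|\leq\delta\qquad\text{and}\qquad\E\big(|\theta-\theta'|\,\big|\,\theta\big)\geq c\delta .
\]
\end{lemma}

\begin{proof}
Since $\nu$ is not a point mass, the numbers $d=|\operatorname{supp}\nu|$ and $b=\min_{\alpha\in\operatorname{supp}\nu}\int|\alpha-\alpha'|\,d\nu(\alpha')$ are positive. Let $\delta<d$. Draw independent letters $w_1,w_2,\dots$ with probabilities $p_i$, and stop as soon as the ratio $\lambda$ of $h=h_{w_1}\circ\dots\circ h_{w_n}$ is at most $\delta/d$. Then $\lambda\geq\delta/(Nd)$. Take $\alpha,\alpha'$ with law $\nu$, independent of each other and of $h$, and set $\theta=h(\alpha)$, $\theta'=h(\alpha')$. Iterating $\nu=\sum_ip_i(h_i)_*\nu$ shows that both have law $\nu$. Their distance $\lambda|\alpha-\alpha'|$ is at most $\delta$, and its mean given $h$ and $\alpha$ is at least $b\delta/(Nd)$.
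\end{proof}

\section{Dimension of the projections in typical directions}

Let $\eta_\theta=(f_\theta)_*\mu$ and $Y=f_\Theta(X)$, so that $\eta_\theta$ is the law of $Y$ given $\Theta=\theta$. For $n\geq0$ and $r>0$ put
\[
M_n(\omega,r)=\PP\big\{\omega'\in[\omega|n]:\ |f_{\Theta(\omega)}(X(\omega'))-Y(\omega)|<r\big\}.
\]
This is positive, being the measure of an open set containing $\omega$. Note that $M_0(\cdot,r)=\eta_\Theta(B(Y,r))$. The goal of this section is to show that $\eta_\Theta$ has dimension one.

\begin{proposition}\label{prop:one}
For almost every $\omega$, $\displaystyle\lim_{r\to0}\frac{\log M_0(\omega,r)}{\log r}=1$.
\end{proposition}

We start with three observations. First, \eqref{eq:cocycle} and \eqref{eq:shift} give
\begin{equation}\label{eq:scale}
M_n(\omega,r)=p_{\omega|k}\,M_{n-k}(\sigma^k\omega,r/s_{\omega|k})\qquad(0\leq k\leq n).
\end{equation}
Second, let $\F$ be the $\sigma$-algebra generated by $(\Theta,Y)$, and let $\PP_\omega$ be the conditional measures of $\PP$ given $\F$. Differentiating $(f_\theta\circ X)_*(\PP|_{[w]})$ with respect to $\eta_\theta$, for each fixed $\theta$ and $w$, we get
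\begin{equation}\label{eq:diff}
\lim_{r\to0}\frac{M_n(\omega,r)}{M_0(\omega,r)}=\PP_\omega([\omega|n])\qquad\text{almost surely.}
\end{equation}
Third, a half-open interval $J$ of length $r$ is contained in $B(y,r)$ for every $y\in J$. This gives the first inequality below, and summing over at most $L/r+1$ such intervals gives the second:
\begin{equation}\label{eq:recip}
\int_J\frac{d\eta_\theta(y)}{\eta_\theta(B(y,r))}\leq1,\qquad\E\,\frac{r}{M_0(\cdot,r)}\leq L+r .
\end{equation}

\begin{lemma}\label{lem:LY}
There is a constant $H$ such that, for almost every $\omega$,
\[
\frac1n\log\frac{M_0(\omega,r)}{M_n(\omega,r)}\longrightarrow H\quad\text{as }n\to\infty,\text{ uniformly in }0<r\leq Ls_{\omega|n}.
\]
\end{lemma}

\begin{proof}
Let $g_r=\log(M_0(\cdot,r)/M_1(\cdot,r))\geq0$ and $g^*=\sup_rg_r$. We check that $g^*$ is integrable. Fix $\theta$, a letter $i$ and $t>0$, and let $\eta'=(f_\theta\circ X)_*(\PP|_{[i]})$. Consider the open intervals $I$ with $\eta'(I)<e^{-t}\eta_\theta(I)$. A compact subset of their union has a minimal finite cover by them, and such a cover contains no point more than twice. So the union has $\eta'$-measure at most $2e^{-t}$. Summing over $i$ and integrating over $\theta$ gives $\PP(g^*>t)\leq2N^2e^{-t}$, as required.

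The rest is Maker's argument \cite{Mak}. By \eqref{eq:diff}, $g=\lim_{r\to0}g_r$ exists almost surely. Put $H=\E g$ and
\[
G_j=\sup\{|g_r-g|:0<r\leq L(\max_is_i)^j\}\leq g^*.
\]
Then $\E G_j\to0$ by dominated convergence. By \eqref{eq:scale},
\[
\log\frac{M_0(\omega,r)}{M_n(\omega,r)}=\sum_{k=0}^{n-1}\log\frac{M_k(\omega,r)}{M_{k+1}(\omega,r)}=\sum_{k=0}^{n-1}g_{r/s_{\omega|k}}(\sigma^k\omega).
\]
If $r\leq Ls_{\omega|n}$, then $r/s_{\omega|k}\leq L(\max_is_i)^{n-k}$. So, for fixed $j\leq n$, the last sum differs from $\sum_{k<n}g(\sigma^k\omega)$ by at most
\[
\sum_{0\leq k<n-j}G_j(\sigma^k\omega)+\sum_{n-j\leq k<n}g^*(\sigma^k\omega).
\]
By Birkhoff's theorem this error is $n\E G_j+o(n)$, while $\sum_{k<n}g(\sigma^k\omega)=nH+o(n)$. Now let $j\to\infty$.
\end{proof}

\begin{lemma}\label{lem:gamma}
The limit in Proposition~\ref{prop:one} exists almost surely and equals $\gamma=1-(H-\log S)/\chi$. Moreover $\gamma\leq1$, that is, $H\geq\log S$.
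\end{lemma}

\begin{proof}
Let $r_n=Ls_{\omega|n}$, so that $\log r_n=-n\chi+o(n)$ almost surely. By \eqref{eq:scale} and the choice of $L$, we have $M_n(\omega,r_n)=p_{\omega|n}=s_{\omega|n}S^{-n}$. Lemma~\ref{lem:LY} now gives
\[
\log M_0(\omega,r_n)=n(H-\chi-\log S)+o(n)=-n\gamma\chi+o(n).
\]
The first claim follows because $M_0$ is monotone in $r$. If $\gamma>1$, then $r/M_0(\cdot,r)\to\infty$ almost surely, which contradicts \eqref{eq:recip} by Fatou's lemma.
\end{proof}

Let $\bar X=\E(X|\F)$, and let $\Gamma=\E\big((X-\bar X)(X-\bar X)^T\,\big|\,\F\big)$ be the $2\times2$ covariance matrix of $X$ on the fibre.

\begin{lemma}\label{lem:cov}
The matrix $\Gamma$ is almost surely invertible.
\end{lemma}

\begin{proof}
Fix $\kappa$ with $N<\kappa<S$. Let $r\to0$ in Lemma~\ref{lem:LY}. By \eqref{eq:diff} and $H\geq\log S$, almost surely $\PP_\omega([\omega|n])\leq\kappa^{-n}$ for all large $n$. For almost every $\omega$, this also holds at $\PP_\omega$-almost every $\omega'$, and $\PP_{\omega'}=\PP_\omega$ for $\PP_\omega$-almost every $\omega'$. Hence the level $n$ cylinders of $\PP_\omega$-measure at most $\kappa^{-n}$ have total $\PP_\omega$-measure tending to $1$.

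If $\Gamma(\omega)$ is singular, then $X$ lies $\PP_\omega$-almost surely on a line, so only $O(N^n)$ level $n$ cylinders have positive measure. The same total is then $O(N^n\kappa^{-n})$, which tends to $0$, a contradiction.
\end{proof}

We come to the main step.

\begin{lemma}\label{lem:flat}
For each $r>0$, let $\phi_{\theta,r}(y)$ be a Borel function of $(\theta,y)$ which is $C^2$ in $y$. Suppose that $|\phi_{\theta,r}^{(j)}|\leq Cr^{-j}$ for $j=0,1,2$, with $C$ independent of $\theta$ and $r$. Then
\[
\lim_{r\to0}\E\big(r\phi_{\Theta,r}'(Y)\big)=0 .
\]
\end{lemma}

\begin{proof}
We may take $C=1$. Fix $K>0$ and $\varepsilon>0$. Let $A=\{\|\Gamma^{-1}\|\leq K\}\in\F$ and $\xi=1_A\Gamma^{-1}(X-\bar X)$. Then
\[
|\xi|\leq K,\qquad\E(\xi\,|\,\F)=0,\qquad\E(\xi X^T\,|\,\F)=1_A\,\mathrm{Id}.
\]
Both $\xi$ and $1_A$ are Borel functions of $(\Theta,X)$, say $\xi=\xi_\Theta(X)$ and $1_A=1_{A_\Theta}(X)$. As $\Theta$ and $X$ are independent, for $\nu$-almost every $\theta$ we have
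\begin{equation}\label{eq:moments}
\int\xi_\theta\,\phi(f_\theta)\,d\mu=0,\qquad
\int\xi_\theta(x)\langle v,x\rangle\,\phi(f_\theta(x))\,d\mu(x)=v\int_{A_\theta}\phi(f_\theta)\,d\mu
\end{equation}
for all $v\in\R^2$ and all continuous $\phi$. One null set serves for all $\phi$, since it suffices to consider monomials.

For small $r$, take $\theta,\theta'$ from Lemma~\ref{lem:pair} with $\delta=\varepsilon r$. Almost surely both satisfy \eqref{eq:moments}. Put $v=\theta-\theta'$ and $\phi=\phi_{\theta,r}$. Since $f_{\theta'}(x)=f_\theta(x)+\langle v,x\rangle$ and $|x|\leq1$ on $\Delta$, Taylor's formula gives
\[
\big|\phi(f_{\theta'}(x))-\phi(f_\theta(x))-\langle v,x\rangle\,\phi'(f_\theta(x))\big|\leq\varepsilon^2 .
\]
Multiply the expression inside the absolute value by $\xi_\theta(x)$ and integrate against $\mu$. By \eqref{eq:moments} at $\theta'$, the first term becomes $\int(\xi_\theta-\xi_{\theta'})\,\phi(f_{\theta'})\,d\mu$. By \eqref{eq:moments} at $\theta$, the second term vanishes and the third becomes $v\int_{A_\theta}\phi'(f_\theta)\,d\mu$. Therefore
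\[
|\theta-\theta'|\,\Big|\int_{A_\theta}\phi_{\theta,r}'(f_\theta)\,d\mu\Big|\leq\|\xi_\theta-\xi_{\theta'}\|_{L^1(\mu)}+K\varepsilon^2 .
\]
The integral on the left does not depend on $\theta'$. Taking expectations and using Lemma~\ref{lem:pair}, we obtain
\begin{equation}\label{eq:main}
c\varepsilon\,\big|\E\big(1_A\,r\phi_{\Theta,r}'(Y)\big)\big|\leq\E\|\xi_\theta-\xi_{\theta'}\|_{L^1(\mu)}+K\varepsilon^2 .
\end{equation}

The first term on the right tends to $0$ with $r$. Indeed, this is clear if $\xi$ is replaced by a continuous function $\tilde\xi$ on $\operatorname{supp}\nu\times\Delta$. Since both $\theta$ and $\theta'$ have law $\nu$, the replacement changes the term by at most $2\|\xi-\tilde\xi\|_{L^1(\nu\times\mu)}$, which can be made arbitrarily small. Thus \eqref{eq:main} yields
\[
\limsup_{r\to0}\big|\E\big(r\phi_{\Theta,r}'(Y)\big)\big|\leq\frac{K\varepsilon}{c}+\PP(\Sigma\setminus A).
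\]
Let $\varepsilon\to0$ and then $K\to\infty$. By Lemma~\ref{lem:cov}, the right-hand side tends to $0$.
\end{proof}

It remains to differentiate a smoothed entropy with respect to the scale. This device is familiar from de Bruijn's identity; see \cite{Kit} for its use with self-similar measures.

\begin{proof}[Proof of Proposition~\ref{prop:one}]
By Lemma~\ref{lem:gamma}, it suffices to show that $\gamma\geq1$. Fix a smooth $\psi$ with $1_{[-1,1]}\leq\psi\leq1_{[-2,2]}$, and set
\[
u_{\theta,r}(y)=\int\psi\Big(\frac{z-y}{r}\Big)\,d\eta_\theta(z)\geq\eta_\theta(B(y,r)),\qquad
\Lambda(r)=\E\log\frac{u_{\Theta,r}(Y)}{r}.
\]
The function $u_{\Theta,r}(Y)$ is positive, and it and its $r$-derivative are continuous in $(\omega,r)$. As $\Sigma$ is compact, we may differentiate under the expectation. With $\Psi(t)=t\psi(t)$, we have $r\frac{\partial}{\partial r}\big(\frac1r\psi(\frac tr)\big)=-\frac1r\Psi'(\frac tr)$. Hence, by Fubini's theorem,
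\[
r\Lambda'(r)=-\iiint\Psi'\Big(\frac{z-y}{r}\Big)\frac{d\eta_\theta(y)}{u_{\theta,r}(y)}\,d\eta_\theta(z)\,d\nu(\theta)=-\E\big(r\phi_{\Theta,r}'(Y)\big),
\]
where
\[
\phi_{\theta,r}(z)=\int\Psi\Big(\frac{z-y}{r}\Big)\frac{d\eta_\theta(y)}{u_{\theta,r}(y)}.
\]
Only $y\in B(z,2r)$ contribute to this integral, so the first inequality in \eqref{eq:recip} gives $|\phi_{\theta,r}^{(j)}|\leq4\|\Psi^{(j)}\|_\infty r^{-j}$. By Lemma~\ref{lem:flat}, $r\Lambda'(r)\to0$, and therefore $\Lambda(r)=o(\log\frac1r)$ as $r\to0$.

Finally, let $Z_r=M_0(\cdot,r)/r$. Then $\E\log Z_r\leq\Lambda(r)$, and $\log Z_r/\log\frac1r\to1-\gamma$ almost surely. Since $\log Z_r+1/Z_r\geq0$, Fatou's lemma and \eqref{eq:recip} give
\[
1-\gamma\leq\liminf_{r\to0}\frac{\E(\log Z_r+1/Z_r)}{\log(1/r)}\leq\lim_{r\to0}\frac{\Lambda(r)+L+r}{\log(1/r)}=0 .\qedhere
\]
\end{proof}

\section{Dimension of Massopust's surfaces}

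\begin{proof}[Proof of Theorem~\ref{thm:gen}]
We begin with the upper bound. Fix $\theta\in\operatorname{supp}\nu$ and a word $w$ of length $n$. The maps $h_i$ send $\operatorname{supp}\nu$ into itself, so by \eqref{eq:cocycle} the oscillation of $f_\theta$ on $\Delta_w$ is at most $Ls_w$. That of $f$ is then at most $Ls_w+LN^{-n}\leq2Ls_w$. Hence $O(s_wN^n)$ cubes of side $N^{-n}$ cover the graph over $\Delta_w$. Summing over $w$ gives $O((SN)^n)=O(N^{nt_0})$ cubes, so $\overline{\dim}_BG(f)\leq t_0$.

For the lower bound, apply Lemma~\ref{lem:LY} with $r=LN^{-n}\leq Ls_{\omega|n}$. Together with Proposition~\ref{prop:one} and $H\geq\log S$, it shows that almost surely
\[
\lim_{n\to\infty}\frac1n\log M_n(\omega,LN^{-n})=-\log N-H\leq-t_0\log N .
\]
Let $0<t<t_0$. There are $n_0$ and a Borel set $E\subset\Sigma$ with $\PP(E)>0$ such that $M_n(\omega,LN^{-n})\leq N^{-nt}$ for all $\omega\in E$ and $n\geq n_0$. Let $\Pi=(X,f(X))$ and $m=\Pi_*(\PP|_E)$, a measure on $G(f)$.

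Let $A\subset\R^3$ be a Borel set with $|A|\leq N^{-n}$, where $n\geq n_0$. The set $E\cap\Pi^{-1}A$ meets $O(1)$ level $n$ cylinders. Take one of them, $[w]$, and a point $\omega\in[w]\cap E\cap\Pi^{-1}A$. Every $\omega'\in[w]\cap\Pi^{-1}A$ satisfies
\[
|f_{\Theta(\omega)}(X(\omega'))-Y(\omega)|\leq(1+|\Theta(\omega)|)\,|A|<LN^{-n}.
\]
So $\PP([w]\cap\Pi^{-1}A)\leq M_n(\omega,LN^{-n})\leq N^{-nt}$, and $m(A)=O(N^{-nt})$. It follows that $m(A)=O(|A|^t)$ for all Borel sets of small diameter. The mass distribution principle gives $\dim_HG(f)\geq t$, and we let $t\to t_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mas}]
Let $\Delta_i$ be a corner triangle. Its three vertices lie on $\partial\Delta$, so $\ell$ vanishes on it. Thus $a_i=0$, and the only fixed point of $h_i$ is $0$. The prescribed values are not all zero, so $\ell$ is not constant and $a_j\neq0$ for some $j$. Then $h_j(0)\neq0$, and Theorem~\ref{thm:gen} applies.
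\end{proof}

\section{Dimension of the Geronimo--Hardin surfaces}

\begin{proof}[Proof of Theorem~\ref{thm:gh}]
On the middle triangle $\Delta_i$ the function $\ell$ is identically $a$. So $a_i=0$, and the only fixed point of $h_i$ is $0$. On a corner triangle $\Delta_j$ it takes both values $0$ and $a$, so $a_j\neq0$ and $h_j(0)\neq0$. Theorem~\ref{thm:gen} applies with $N=2$ and $S=4s$, and gives the dimension $1+\log(4s)/\log2=3+\log s/\log2$.
\end{proof}

\end{document}
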